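\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\defi}[1]{\textsf{#1}}

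\title[Minimal free resolutions and isolated singularities]{Minimal free resolutions of differential modules and isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the minimal free resolution of a differential module, in the sense of Brown--Erman, is unique whenever it exists, with no finiteness hypothesis. Existence depends on the singularities of the ring. Over a commutative Noetherian ring that is complete local, or positively graded over a field, every differential module with finitely generated homology has a minimal free resolution if and only if the ring has an isolated singularity. For quadratic algebras and equigenerated complete intersections over an algebraically closed field, we determine exactly the degrees of the differential in which existence holds.
\end{abstract}

\maketitle

\section{Introduction}

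If one forgets the homological grading of a complex, what remains is a \defi{differential module}: a module $D$ together with a square-zero endomorphism $\del$. Avramov--Buchweitz--Iyengar \cite{ABI} showed that much of the theory of free complexes survives for differential modules that carry a flag, and Brown--Erman \cite{BE} used flags to define minimal free resolutions of differential modules. They proved that these resolutions exist and are unique under certain finiteness conditions. The purpose of this paper is to find out what happens without those conditions.

\subsection{Motivation}
Minimal free resolutions of differential modules are used to build Tate resolutions on toric varieties \cite{Tate}, and they underlie a conjectural Boij--S\"oderberg theory \cite{Banks}. The flag resolutions of \cite{BE} are studied further in \cite{BV}, and they enter VandeBogert's recent work on Carlsson's conjecture \cite{V2}. It is therefore natural to ask how far the foundations extend.

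The known results are as follows. Let $R=\bigoplus_{i\ge0}R_i$ be a graded local ring, and let $D$ be a differential $R$-module whose homology $H(D)$ is finitely generated. By \cite[Theorem 1.2]{BE}, a minimal free resolution of $D$ exists and is unique if
\begin{itemize}
\item $H(D)$ has finite projective dimension, or
\item $R_0$ is a field and $\del$ has degree $0$.
\end{itemize}
The more technical \cite[Theorem 4.2]{BE} asks for a flag resolution that either has finite rank or is bounded below and finite dimensional in each degree, and \cite[Theorem B.2]{Tate} is a version for multigraded exterior algebras. These hypotheses make Nakayama's Lemma available, and \cite[Remark 4.3]{BE} describes the obstacles to removing them, both for existence and for uniqueness.

Later work has avoided the obstacles by changing the notion of minimality. VandeBogert \cite[Theorem 1.4]{V1} proves that every $D$ with finitely generated homology has a unique \emph{quasiminimal} resolution. The differential of such a resolution may have unit entries, so its rank need not record the Betti numbers of $D$. For unbounded complexes over rings that are not perfect, Christensen--Thompson \cite{CT} had similarly replaced minimal projective resolutions by pure-minimal flat ones. We keep the original notion.

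\subsection{Results}
We recall the definitions from \cite{BE}. A \defi{free flag} is a differential module $F=\bigoplus_{i\ge0}F^{(i)}$ with each $F^{(i)}$ free and $\del F^{(i)}\subseteq\bigoplus_{l<i}F^{(l)}$, and a \defi{free flag resolution} of $D$ is a quasi-isomorphism from a free flag to $D$. A differential module $M$ is \defi{minimal} if $\del M\subseteq\m M$, where $\m$ is the maximal homogeneous ideal. A \defi{minimal free resolution} of $D$ is a quasi-isomorphism $M\to D$, with $M$ free and minimal, that is the composite of a split injection $M\to F$ and a free flag resolution $F\to D$.

Our first result is that uniqueness requires no hypothesis at all.

\begin{thm}\label{thm:unique}
Let $R$ be a graded local ring and $D$ any differential $R$-module. If $\epsilon\colon M\to D$ and $\epsilon'\colon M'\to D$ are minimal free resolutions, then there is an isomorphism of differential modules $\phi\colon M\to M'$ such that $\epsilon'\phi$ is homotopic to $\epsilon$.
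\end{thm}

One might hope that existence is equally general, at least when $H(D)$ is finitely generated. It fails already in rank one.

\begin{example}\label{ex:intro}
Let $R=k[t,x]/(x^2)$ with the standard grading, and let $D=R$ with $\del=tx$. Then $H(D)\cong k(-1)$. Suppose $M\to D$ is a minimal free resolution. Since $t$ is a nonzerodivisor, $M/tM\to D/tD$ is a quasi-isomorphism. Its source is a summand of a free flag over $R/(t)$ and its target has zero differential, so it is a homotopy equivalence. Reducing modulo $\m$ shows that $M\cong D$. Thus $D[t^{-1}]$ is an exact summand of a free flag, and so it is contractible. This is impossible, as its differential vanishes modulo $x$.
\end{example}

The ring in this example is singular at a prime other than $\m$, and this is the source of the failure. We say a commutative graded local ring $R$ has an \defi{isolated singularity} if $R_\p$ is regular for all homogeneous primes $\p\ne\m$; this includes regular rings and Artinian rings. We say $R$ \defi{has minimal resolutions in degree $a$} if every differential $R$-module with finitely generated homology and differential of degree $a$ has a minimal free resolution. Our second main result is the following.

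\begin{thm}\label{thm:exist}
Let $R$ be a commutative graded local ring such that $R_0$ is excellent and Henselian; for instance, $R_0$ may be a field or any complete local ring.
\begin{itemize}
\item[(a)] $R$ has minimal resolutions in degree $0$ if and only if $R_0$ has an isolated singularity.
\item[(b)] If $R$ has an isolated singularity, then $R$ has minimal resolutions in every degree.
\item[(c)] If $R_0$ is a field and $R$ does not have an isolated singularity, then $R$ fails to have minimal resolutions in degree $a$ for every $a\gg0$.
\end{itemize}
\end{thm}

\begin{remarks}\text{ }
\begin{enumerate}
\item Part (a) replaces the hypothesis in \cite[Theorem 1.2(b)]{BE} that $R_0$ is a field by a necessary and sufficient condition. Taking $R=R_0$, it covers ungraded differential modules over local rings. Part (b) follows from \cite[Theorem 1.2(a)]{BE} when $R$ is regular.
\item Every graded local ring has minimal resolutions in all degrees $a<0$, and in all degrees $a\le1$ if $R_0$ is a field (Corollary~\ref{cor:low}).
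\item Neither ``excellent'' nor ``Henselian'' can be omitted from (a) or (b); see \S\ref{sec:hypotheses}.
\item For an individual $D$, over any graded local ring, Proposition~\ref{prop:criterion} gives a necessary and sufficient condition for existence in terms of a single $R$-module.
\end{enumerate}
\end{remarks}

For two large classes of rings, we can locate the degree at which existence breaks down.

\begin{cor}\label{cor:threshold}
Let $k$ be an algebraically closed field and $R=k[x_0,\dots,x_n]/I$, with the standard grading. Assume $I$ is generated by forms of degree $e$, and that either $e=2$ or these forms are a regular sequence. Then $R$ has minimal resolutions in degree $a$ if and only if $\Proj R$ is smooth or $2a\le e$.
\end{cor}

We do not know the corresponding answer for a general ring and a fixed positive degree.

\begin{question}
Suppose $R_0$ is a field and $R$ does not have an isolated singularity. In which degrees $a\ge2$ does $R$ have minimal resolutions? Do these degrees form an interval?
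\end{question}

Section~\ref{sec:background} contains background and the criterion for existence. We prove Theorem~\ref{thm:unique} in Section~\ref{sec:unique} and the existence statements of Theorem~\ref{thm:exist} in Section~\ref{sec:exist}. In Section~\ref{sec:examples} we generalize Example~\ref{ex:intro}, finish the proofs of Theorem~\ref{thm:exist} and Corollary~\ref{cor:threshold}, and discuss the hypotheses on $R_0$.

\subsection*{Conventions}
As in \cite{BE}, a \defi{graded local ring} is a Noetherian $\mathbb N$-graded ring $R$ with $(R_0,\n)$ local. We set $\m=\n+R_+$ and $k=R/\m$. The ring may be noncommutative in Sections~\ref{sec:background} and~\ref{sec:unique}, and it is commutative afterwards. Unless we say otherwise, modules are graded left modules, elements are homogeneous, and maps have degree $0$. We write $|x|$ for the degree of $x$, and $N_j$ for the degree $j$ part of $N$. A bar denotes reduction modulo $\m$, so $\ol N=N/\m N$. A differential module is called free if its underlying module is free.

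\section{Background on differential modules}\label{sec:background}

\subsection{Basic facts}
Let $\DM(R,a)$ be the category of differential $R$-modules whose differential has degree $a$. Homotopies and mapping cones are defined as for complexes; see \cite[\S2.1]{BE}. We will use two results of Brown--Erman.
\begin{itemize}
\item[(A)] \cite[Proposition 2.6, Lemma 2.11]{BE} Free flag resolutions always exist. A morphism out of a summand of a free flag lifts, up to homotopy, along any quasi-isomorphism, and the lift is unique up to homotopy. In particular, a quasi-isomorphism between summands of free flags is a homotopy equivalence.
\item[(B)] \cite[Theorem 3.2]{BE} If $D\in\DM(R,a)$ has finitely generated homology, and $G^{(0)}\leftarrow G^{(1)}\leftarrow\cdots$ is the minimal free resolution of $H(D)$, then $D$ has a free flag resolution with underlying module $\bigoplus_{i\ge0}G^{(i)}(ia)$.
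\end{itemize}
Projective $R$-modules are free, by the graded form of Kaplansky's theorem \cite{Kap}. If $P\to L$ is a map of free modules that is injective modulo $\m$, and $P$ has finite rank, then the map is split injective: lift a retraction $\ol L\to\ol P$ and apply Nakayama's Lemma to $P$.

Given a module $U$, let $\delta U$ be a copy of $U$ with degrees raised by $a$, and set
\[
C(U)=U\oplus\delta U,\qquad \del(u+\delta v)=\delta u.
\]
These are exactly the contractible objects of $\DM(R,a)$ \cite[Proposition 2.1]{BE}. So a free contractible differential module is a free flag, and it is a direct sum of contractible ones of rank two. The morphisms $C(U)\to X$ and $X\to C(U)$ are precisely the maps
\begin{equation}\label{eqn:adjoint}
u+\delta v\mapsto s(u)+\del s(v)\qquad\text{and}\qquad x\mapsto g(\del x)+\delta g(x),
\end{equation}
where $s\colon U\to X$ and $g\colon X\to U$ are $R$-linear of degrees $0$ and $-a$. By the second formula, a morphism $C(U)\to X$ that is split injective over $R$ is split injective in $\DM(R,a)$.

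\begin{lemma}\label{lem:stable}
Let $f\colon X\to Y$ be a homotopy equivalence of free differential modules. Then $f$ extends to a split surjection $X\oplus C(Y)\to Y$ whose kernel is free and contractible.
\end{lemma}

\begin{proof}
Extend $f$ by $u+\delta v\mapsto u+\del v$. If $f'$ is a homotopy inverse of $f$, with $\id_Y-ff'=h\del+\del h$, then $y\mapsto(f'y,\ h\del y+\delta hy)$ is a section. The extended map is a homotopy equivalence, so its kernel is a contractible summand of $X\oplus C(Y)$.
\end{proof}

\subsection{A criterion for existence}
Call a family of elements of a module $N$ \defi{independent} if its image in $\ol N$ is linearly independent over $k$. Thus $N$ has an independent generating set if and only if there is a surjection $G\to N$ from a free module that is bijective modulo $\m$. Every finitely generated module has one, while the fraction field of a discrete valuation ring does not.

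\begin{prop}\label{prop:criterion}
For a free differential module $F$, the following are equivalent:
\begin{itemize}
\item[(i)] $F$ is homotopy equivalent to a minimal free differential module;
\item[(ii)] $F/\del F$ has an independent generating set.
\end{itemize}
If $F\to D$ is a free flag resolution, then they hold if and only if $D$ has a minimal free resolution.
\end{prop}

\begin{proof}
Set $N=F/\del F$. Suppose $F$ is homotopy equivalent to a minimal free $M$. Lemma~\ref{lem:stable} gives $M\oplus C(F)\cong F\oplus C(U)$ with $U$ free, so $N\oplus U\cong M/\del M\oplus F$. Hence there is a surjection $G\to N\oplus U$ from a free module that is bijective modulo $\m$. The preimage of $N$ is the kernel of $G\to U$, so it is a free summand of $G$. A basis of it maps to an independent generating set of $N$.

Conversely, let $q\colon G\to N$ be a surjection with $G$ free and $\ol q$ bijective, and let $p\colon F\to N$ be the quotient map. As in Schanuel's Lemma, choose $\alpha\colon F\to G$ and $\beta\colon G\to F$ with $q\alpha=p$ and $p\beta=q$. Then $F\oplus G=V\oplus G'$, where
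\[
V=\{(x-\beta\alpha x,-\alpha x):x\in F\},\qquad G'=\{(\beta y,y):y\in G\}.
\]
Write $G=\delta U$, and set $X=F\oplus C(U)$, so that $X=V\oplus G'\oplus U$ as a module. The quotient map $X\to X/\del X=N\oplus U$ kills $V$, and its restriction to $G'\oplus U$ is bijective modulo $\m$. Therefore
\[
V\subseteq\del X\subseteq V+\m X.
\]
Write $V=\delta U'$. Since $V$ is free, there is a map $s\colon U'\to X$ with $\del s(u)=\delta u$. Define $g\colon X\to U'$ by requiring $\delta g$ to be the projection onto $V$. By \eqref{eqn:adjoint}, $s$ and $g$ determine morphisms $\iota\colon C(U')\to X$ and $\rho\colon X\to C(U')$, and $\rho\iota(u+\delta v)=u+\delta(v+gsu)$. So $\rho\iota$ is invertible, and $X=\iota C(U')\oplus M$ with $M=\ker\rho$. Since $V\subseteq\iota C(U')$, the displayed inclusions give $\del M\subseteq\m M$. This proves (i).

Finally, let $F\to D$ be a free flag resolution. A minimal free resolution of $D$ is homotopy equivalent to $F$, by (A). Conversely, let $M\to F$ be a homotopy equivalence with $M$ free and minimal. Then $M\oplus C(F)\cong F\oplus C(U)$ is a free flag, and $M\oplus C(F)\to M\to F\to D$ is a free flag resolution through which $M\to D$ factors by a split injection.
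\end{proof}

\begin{lemma}\label{lem:degreewise}
Suppose $N_j=0$ for $j\ll0$. Then $N$ has an independent generating set if and only if each $R_0$-module $(N/R_+N)_j$ has one. This is the case if $R_0$ is a field or if each $N_j$ is finitely generated over $R_0$.
\end{lemma}

\begin{proof}
A family in $N$ is independent if and only if its image in $N/R_+N$ is. By the graded Nakayama Lemma, the same is true of generating families.
\end{proof}

\begin{cor}\label{cor:low}
$R$ has minimal resolutions in degree $a$ if $a<0$, or if $R_0$ is a field and $a\le1$.
\end{cor}

\begin{proof}
Suppose $H(D)$ is generated in degrees $\ge c$, and take $F$ as in (B). The finitely many generators of $G^{(i)}(ia)$ have degrees $\ge c-ia$, and degrees $\ge c+i-ia$ if $R_0$ is a field. In both cases Lemma~\ref{lem:degreewise} applies to $F/\del F$.
\end{proof}

\section{Uniqueness of minimal free resolutions}\label{sec:unique}

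The usual proof of uniqueness shows that every homotopy equivalence between minimal objects is invertible. In infinite rank, this is false.

\begin{example}
Let $R=\mathbb Z_{(p)}$, and let $M$ have basis $u_i,v_i$ for $i\ge0$, with $\del u_i=pv_i$ and $\del v_i=0$. If $\sigma$ raises all indices by one, then $\id-p\sigma$ is homotopic to the identity but is not surjective.
\end{example}

We will instead modify the given map within its homotopy class.

\begin{thm}\label{thm:iso}
Every homotopy equivalence $f\colon M\to M'$ between minimal free differential modules is homotopic to an isomorphism.
\end{thm}

The proof rests on the following proposition. Its combination of a countable back-and-forth with a transfinite induction is modeled on \cite{Kap}.

\begin{prop}\label{prop:complement}
Let $X=M\oplus C=M'\oplus C'$ be two decompositions of a free differential module, with $M,M'$ minimal and $C,C'$ contractible. Then there is a differential submodule $E$ such that $X=M\oplus E=M'\oplus E$.
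\end{prop}

\begin{proof}
Let $\pi\colon X\to C$ and $\pi'\colon X\to C'$ be the projections. Fix decompositions of $C$ and $C'$ into contractible summands of rank two. We call the sum of any subset of these summands a \defi{block} of $C$, or of $C'$. Call a differential submodule $E\subseteq X$ \defi{admissible} if $\pi$ maps it isomorphically onto a block of $C$ and $\pi'$ maps it isomorphically onto a block of $C'$. Call $E$ \defi{small} if it is free of finite rank and contractible, and $\ol E\to\ol X$ is injective.

We first claim that every small $E$ is contained in a small $E^+$ that $\pi$ maps isomorphically onto a block of $C$. Since $M$ is minimal, $\del\ol X\subseteq\ol C$, so $\ol\pi$ is injective on $\del\ol X$. If the kernel of $\ol\pi$ on $\ol E$ were nonzero, it would contain a nonzero cycle. That cycle would be a boundary because $E$ is contractible, a contradiction. So $\ol\pi$ is injective on $\ol E$. Choose a block $B$ of finite rank containing $\pi(E)$. Then $\pi\colon E\to B$ is split injective over $R$, and hence in $\DM(R,a)$. Write $B=\pi(E)\oplus T$. As $\pi$ is the identity on $T\subseteq C$, it maps $E^+=E+T$ isomorphically onto $B$. In particular $E^+$ is small, which proves the claim. By symmetry, the claim also holds for $\pi'$.

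Next, we show that a nonzero admissible submodule exists unless $C=C'=0$. Let $E^0$ be one of the rank two summands of $C$ or $C'$; it is small. Applying the claim alternately to $\pi$ and $\pi'$ gives a chain $E^0\subseteq E^1\subseteq\cdots$ such that $\pi$ maps the terms of odd index isomorphically onto blocks of $C$, and $\pi'$ maps the terms of positive even index isomorphically onto blocks of $C'$. The union is admissible.

The union of any chain of admissible submodules is admissible, so there is a maximal one, say $E$. Let $B$ and $B'$ be the blocks complementary to $\pi(E)$ and $\pi'(E)$. Then
\[
X=M\oplus E\oplus B=M'\oplus E\oplus B',
\]
so $X/E=M\oplus B=M'\oplus B'$ satisfies the hypotheses of the proposition, with projections induced by $\pi$ and $\pi'$. By the Five Lemma, the preimage in $X$ of an admissible submodule of $X/E$ is admissible. Maximality of $E$ and the previous paragraph now force $B=B'=0$.
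\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By Lemma~\ref{lem:stable}, there are decompositions $X=M\oplus C=M'\oplus C'$ as in Proposition~\ref{prop:complement} such that $f$ is the restriction to $M$ of the projection $X\to M'$ along $C'$. Let $E$ be a common complement of $M$ and $M'$. The projection $X\to M'$ along $E$ restricts to an isomorphism on $M$. The two projections are homotopic, because both are left inverses of the inclusion $M'\to X$, which is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By (A), there is a homotopy equivalence $f\colon M\to M'$ with $\epsilon'f$ homotopic to $\epsilon$. Apply Theorem~\ref{thm:iso} to $f$.
\end{proof}

\begin{remark}
When $R=R_0$ and $a=-1$, the category $\DM(R,a)$ is the category of complexes of $R$-modules. So Theorem~\ref{thm:iso} applies to unbounded minimal complexes of free modules of arbitrary rank.
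\end{remark}

\section{Existence over isolated singularities}\label{sec:exist}

From now on, $R$ is commutative. Call a module $W$ \defi{almost finite} if $\m^sW$ is finitely generated for some $s$. This class is closed under submodules and quotients. It is also closed under extensions: if $\m^sW'$ and $\m^s(W/W')$ are finitely generated, then $\m^{2s}W\subseteq P+\m^sW'$ for some finitely generated $P\subseteq W$. We will prove the following statement, which is more general than Theorem~\ref{thm:exist}(b). The extra generality is needed for Theorem~\ref{thm:exist}(a).

\begin{thm}\label{thm:technical}
Assume $R_0$ is excellent and Henselian and $R$ has an isolated singularity. If $F\in\DM(R,a)$ is free of countable rank and $H(F)$ is almost finite, then $F$ is homotopy equivalent to a minimal free differential module.
\end{thm}

The idea is that the unit entries of $\del$ can all be cancelled at once after completing $F$. The result is minimal but typically not free, and we look for the desired free module inside it.

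\subsection{The complete case}
In this subsection, $R_0$ is complete. For a module $W$, set
\[
\wh W=\bigoplus_j\varprojlim_n\,(W/\m^nW)_j.
\]
Since $\n^nR_j\subseteq(\m^n)_j\subseteq\n^{n-j}R_j$ for $n\ge j$, we have $\wh R=R$. If $F$ is free with basis $e_1,e_2,\dots$, then the homogeneous elements of $\wh F$ are the homogeneous formal sums $\sum c_ie_i$ in which $c_i\in R$ tends to $0$ in the $\m$-adic topology.

The next two lemmas adapt standard arguments to our setting. The first comes from the theory of content and trace ideals (cf.\ \cite{Kap,OR}), and the second is a form of the derived Nakayama Lemma (cf.\ \cite[Tag 091N]{Stacks}).

\begin{lemma}\label{lem:summands}
Let $F$ be a free module of countable rank. Then $\wh F/\m\wh F=\ol F$. If $L$ is a summand of $\wh F$, then every finite subset of $L$ lies in a free summand of $L$ of finite rank. In particular, $\wh F$ is flat.
\end{lemma}

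\begin{proof}
Suppose an ideal $I=(g_1,\dots,g_r)$ contains all coordinates of $x=\sum c_ie_i$. By the Artin--Rees Lemma, there is an $s$ such that $I\cap\m^{n+s}\subseteq\m^nI$ for all $n$. So we may write $c_i=\sum_lg_lb_{li}$ with $b_{li}\to0$ as $i\to\infty$, and hence $x\in I\wh F$. Taking $I=\m$ gives the first assertion.

Let $0\ne x\in L$, and let $I$ be the ideal generated by the values $\phi(x)$, where $\phi\colon L\to R$ runs over the homogeneous linear maps of all degrees. It contains the coordinates of $x$, so $x\in I\wh F$, and projecting to $L$ gives $x\in IL$. Choose minimal generators $\phi_1(x),\dots,\phi_r(x)$ of $I$, and write $x=\sum_i\phi_i(x)y_i$ with $y_i\in L$. Then $\phi_l(x)=\sum_i\phi_i(x)\phi_l(y_i)$ for each $l$. By minimality, the matrix $(\phi_l(y_i))$ is the identity modulo $\m$, so it is invertible. Thus the $y_i$ are a basis of a free summand of $L$ containing $x$. For a finite subset, pass to a complement of this summand and use induction. Finally, $\wh F$ is flat because it is a directed union of free modules.
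\end{proof}

\begin{lemma}\label{lem:completion}
If $F$ is a free differential module of countable rank and $H(F)$ is almost finite, then $F\to\wh F$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Call a module $W$ \defi{derived complete} if, for all $t\in\m$ and $j\in\mathbb Z$, the endomorphism $(w_n)\mapsto(w_n-tw_{n+1})$ of $\prod_{n\ge0}W_{j-n|t|}$ is bijective. Products are exact, so this class is closed under kernels, cokernels and extensions. It contains every module killed by a power of $\m$, and therefore every module of the form $\wh W$. As $R=\wh R$, it contains all finitely generated modules, and hence all almost finite modules. If $W$ is derived complete and $tW=W$ for some $t\in\m$, then $W=0$, since every element is the first term of a sequence with $w_n=tw_{n+1}$.

Let $Q^0=\wh F/F$. The long exact sequence shows that $H(Q^0)$ is derived complete. Let $t_1,\dots,t_r$ generate $\m$, and let $Q^i$ be the cone of multiplication by $t_i$ on $Q^{i-1}$. By induction, each $H(Q^i)$ is derived complete. If $Q^i$ is exact, then $t_i$ acts bijectively on $H(Q^{i-1})$, so $Q^{i-1}$ is exact. It thus suffices to show that $Q^r$ is exact.

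The Koszul homology $H_*(t_1,\dots,t_r;R)$ is killed by $\m$. Since $F$ and $\wh F$ are flat and agree modulo $\m$, the inclusion $F\to\wh F$ induces an isomorphism on Koszul homology. So the Koszul complex of $t_1,\dots,t_r$ on the module $Q^0$ is exact. Now $Q^r$ is the totalization of this bounded exact complex of differential modules. Truncating the complex gives a finite filtration of $Q^r$ whose quotients are cones of isomorphisms, so $Q^r$ is exact.
\end{proof}

The hypothesis on the singular locus enters through the next lemma. We use a theorem of Benson--Goodearl \cite[Theorem 2.5]{BG}: over any ring, if $0\to Z\to P\to Z\to0$ is exact with $Z$ flat and $P$ projective, then $Z$ is projective.

\begin{lemma}\label{lem:contractible}
Assume $R$ has an isolated singularity. If $X$ is a free differential module such that $X$ and $\ol X$ are both exact, then $X$ is contractible.
\end{lemma}

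\begin{proof}
Let $Z=\ker\del$. Up to twists, $\cdots\to X\to X\to Z\to0$ is a free resolution, so $H(W\otimes X)\cong\Tor_i^R(W,Z)$ for all modules $W$ and all $i\ge1$.

We claim that $X/\p X$ is exact for every homogeneous prime $\p$. If not, choose $\p$ maximal among the exceptions; by hypothesis $\p\ne\m$. For homogeneous $t\notin\p$, the module $R/(\p,t)$ has a finite filtration by twists of modules $R/\q$ with $\q\supsetneq\p$ a homogeneous prime. So $X/(\p,t)X$ is exact, and $t$ acts bijectively on $H(X/\p X)$. On the other hand, $H(X/\p X)_\p=0$, because $\Tor_i^{R_\p}$ vanishes for $i\gg0$. Each homogeneous element of $H(X/\p X)$ is therefore killed by some homogeneous $t\notin\p$. So $H(X/\p X)=0$, a contradiction.

By prime filtrations and direct limits, $W\otimes X$ is exact for all graded $W$. The same then holds for ungraded $W$: make $W[u^{\pm1}]$ a graded module via $r\cdot wu^j=rwu^{j+|r|}$, and note that each graded component of $W[u^{\pm1}]\otimes X$ is $W\otimes X$. Thus $Z$ is flat, and it is projective by the Benson--Goodearl theorem. So $\del\colon X\to Z(a)$ has a section, which we may replace by its degree $0$ component. It follows that $X\cong C(Z(a))$.
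\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical} when $R_0$ is complete]
Over the field $k$, we may write $\ol F$ as the direct sum of a contractible differential module and one with zero differential. Identify the first summand with $\ol C$, where $C=C(U)$ and $U$ is free. By \eqref{eqn:adjoint}, the inclusion of $\ol C$ and the projection onto it lift to morphisms $\iota\colon C\to F$ and $\rho\colon F\to C$. The composite $\rho\iota$ is the identity modulo $\m$. It is therefore invertible modulo each $\m^n$, and so it induces an automorphism of $\wh C$. We obtain a decomposition of differential modules
\[
\wh F\cong\wh C\oplus L,
\]
in which $\wh C=C(\wh U)$ is contractible and $\ol L\cong\ol F/\ol C$ has zero differential. Let $f$ be the composite $F\to\wh F\to L$. Then $\ol f$ is a surjective quasi-isomorphism, and $f$ is a quasi-isomorphism by Lemma~\ref{lem:completion}.

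Let $e_1,e_2,\dots$ generate $F$. Using Lemma~\ref{lem:summands}, choose free $R$-module summands $0=P^0\subseteq P^1\subseteq\cdots$ of $L$ of finite rank such that
\[
f(e_n)\in P^n,\qquad \del P^{n-1}\subseteq P^n,\qquad P^{n-1}\cap\del L\subseteq\del P^n.
\]
This requires $P^n$ to contain only finitely many prescribed elements, since $P^{n-1}\cap\del L$ is finitely generated. The union $M=\bigcup P^n$ is a differential submodule of $L$ containing $f(F)$. It is free, because each $P^{n-1}$ is a summand of $P^n$ with free complement.

The map $\ol M\to\ol L$ is injective, because each $P^n$ is a summand of $L$, and surjective, because $\ol f$ is. So $M$ is minimal and $\ol F\to\ol M$ is a quasi-isomorphism. The third condition on the $P^n$ makes $H(M)\to H(L)$ injective. Since $H(F)\to H(M)\to H(L)$ is bijective, $F\to M$ is also a quasi-isomorphism. By Lemma~\ref{lem:contractible}, the cone of $F\to M$ is contractible, so $F\to M$ is a homotopy equivalence.
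\end{proof}

\subsection{Descent from the completion}
Now let $R_0$ be excellent and Henselian, with completion $\wh{R_0}$. By Popescu's theorem \cite{Pop}, $R_0$ has the Artin approximation property: if a finite system of polynomial equations over $R_0$ has a solution in $\wh{R_0}$, then it has a solution in $R_0$ with the same reduction modulo $\n$. For an $R$-module $N$, write $N'=N\otimes_{R_0}\wh{R_0}$. This is a module over the graded local ring $R'$, and $\ol{N'}=\ol N$.

\begin{lemma}\label{lem:descent}
Let $N$ be a countably generated $R$-module. If $N'$ has an independent generating set, then so does $N$.
\end{lemma}

\begin{proof}
We first show that any $x_1,\dots,x_m\in N$ lie in the span of a finite independent set. In $N'$ we have equations $x_l=\sum_{i=1}^rc_{li}z_i$ with $z_1,\dots,z_r$ independent. Choose a finitely generated $P\subseteq N$ containing the $x_l$ such that $P'$ contains the $z_i$. The graded components of $R$ and $P$ are finitely presented over $R_0$. After choosing presentations, our equations become a finite polynomial system over $R_0$, whose unknowns are the coordinates of the $c_{li}$ and the $z_i$ together with coefficients for the relations of $P$. Artin approximation gives a solution with $c_{li}\in R$ and $z_i\in P$ in which the classes of the $z_i$ in $\ol N$ are unchanged, as required.

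Now let $S\subseteq N$ be finite and independent, and let $x\in N$. Choose a finite independent set whose span $T$ contains $S$ and $x$. Since $\ol T\to\ol N$ is injective, extending $S$ to a minimal generating set of $T$ gives a finite independent set that contains $S$ and has $x$ in its span. Repeat this with $x$ running through a countable generating set of $N$, and take the union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
The map $R\to R'$ is regular, being a finite type base change of $R_0\to\wh{R_0}$. A homogeneous prime of $R'$ other than $\m R'$ contracts to a homogeneous prime other than $\m$. So $R'$ has an isolated singularity. As $H(F')=H(F)'$ is almost finite, the complete case and Proposition~\ref{prop:criterion} show that $(F/\del F)'$ has an independent generating set. Now apply Lemma~\ref{lem:descent} and Proposition~\ref{prop:criterion}.
\end{proof}

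\begin{proof}[Proof of Theorem~\ref{thm:exist}(b)]
Apply Theorem~\ref{thm:technical} and Proposition~\ref{prop:criterion} to the free flag resolution in (B).
\end{proof}

\subsection{Differentials of degree zero}
In degree $0$, only the singularities of $R_0$ matter.

\begin{proof}[Proof of the ``if'' direction of Theorem~\ref{thm:exist}(a)]
Set $A=R_0$. We first claim that if $Y$ is a free differential $A$-module with $H(Y)$ almost finite, then $H(W\otimes_AY)$ is almost finite for every finitely generated $A$-module $W$. By the long exact sequence, we may replace $W$ by a high syzygy. Since $A$ has an isolated singularity, we may thus assume $W$ is locally free on the punctured spectrum. Take an exact sequence $0\to W_1\to P\to W\to0$ with $P$ free of finite rank. Then $\Ext^1_A(W,W_1)$ is killed by some $\n^s$, so multiplication by any $t\in\n^s$ on $W$ factors through $P$. Hence $tH(W\otimes Y)$ lies in the image of the almost finite module $H(P\otimes Y)$. So $\n^sH(W\otimes Y)$ is almost finite, and the claim follows.

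Let $D\in\DM(R,0)$ have finitely generated homology, and take $F$ as in (B). It has countable rank, and $F_j=0$ for $j\ll0$. Set $X=F/R_+F$. Since $a=0$, each $X_j$ is a free differential $A$-module. Filter $F$ by the differential submodules generated by the elements of degree $\le i$. The successive quotients are $R\otimes_AX_i$. In degree $j$, this gives a finite filtration of $F_j$ with quotients
\[
X_j\qquad\text{and}\qquad R_{j-i}\otimes_AX_i\quad(i<j).
\]
The $A$-module $H(F_j)=H(D)_j$ is finitely generated. By the claim and induction on $j$, each $H(X_j)$ is almost finite.

Set $N=F/\del F$. By Theorem~\ref{thm:technical} and Proposition~\ref{prop:criterion}, applied over $A$, each module $(N/R_+N)_j=X_j/\del X_j$ has an independent generating set. By Lemma~\ref{lem:degreewise}, so does $N$. Hence $D$ has a minimal free resolution.
\end{proof}

\section{Examples and applications}\label{sec:examples}

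\subsection{Differential modules with no minimal free resolution}
We now attach an analogue of Example~\ref{ex:intro} to a singular prime. It is a rescaled Koszul matrix factorization (cf.\ \cite{BGS}), and the obstruction we use is a variant of the cohomology operators of \cite{Eis}.

\begin{construction}\label{const}
Fix $a\in\mathbb Z$ and a homogeneous prime $\p\ne\m$. Suppose we are given:
\begin{itemize}
\item[(i)] elements $x_1,\dots,x_n\in\p$ that generate $\p R_\p$;
\item[(ii)] an integer $e$ and elements $y_i\in\p$ of degree $e-|x_i|$ such that $\sum x_iy_i=0$ and $z=(y_1,\dots,y_n)$ has nonzero class in the Koszul homology $H_1(x_1,\dots,x_n;R_\p)$;
\item[(iii)] an integer $m\ge1$ and an element $t\in\m\setminus\p$ of degree $m(2a-e)$.
\end{itemize}
Let $K$ be the exterior algebra over $R$ on generators $v_i$ of degree $|x_i|-a$. Write $\epsilon_i$ for left multiplication by $v_i$ and $\iota_i$ for the dual contraction, and set
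\[
d=\sum x_i\iota_i,\qquad\zeta=\sum y_i\epsilon_i.
\]
Then $d^2=\zeta^2=0$ and $d\zeta+\zeta d=\sum x_iy_i=0$. Let $T=R[\tau]/(\tau^m-t)$, with $|\tau|=2a-e$, and define
\[
D=T\otimes_RK,\qquad\del=d+\tau\zeta.
\]
This is a minimal free object of $\DM(R,a)$ of rank $2^nm$. In particular, $H(D)$ is finitely generated.
\end{construction}

Data as in (i) and (ii) exist whenever $R_\p$ is not regular. Indeed, choose homogeneous $x_i$ that minimally generate $\p R_\p$. They do not form a regular sequence in $R_\p$, so some homogeneous Koszul $1$-cycle $z$ over $R$ has nonzero class over $R_\p$. Its entries lie in $\p$ by minimality.

\begin{lemma}\label{lem:notsummand}
The differential module $D$ of Construction~\ref{const} is not a summand of a free flag.
\end{lemma}

\begin{proof}
It suffices to prove this for $D_\p$ over the ungraded local ring $(A,\q,\kappa)=(R_\p,\p R_\p,R_\p/\p R_\p)$. Let $Z$ be the kernel of the map $A^n\to\q$ sending the basis vector $e_i$ to $x_i$. Koszul homology is a $\kappa$-vector space, so there is an $A$-linear map $\lambda\colon Z\to\kappa$ that kills the Koszul relations $x_le_j-x_je_l$ and has $\lambda(z)=1$. For a free differential $A$-module $X$, let $\chi$ be the composite
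\[
H(\kappa\otimes X)\longrightarrow H(\q\otimes X)\longrightarrow H(Z\otimes X)\xrightarrow{\ \lambda\ }H(\kappa\otimes X),
\]
where the first two maps are the connecting maps of $0\to\q\to A\to\kappa\to0$ and $0\to Z\to A^n\to\q\to0$. The operator $\chi$ is natural in $X$. If $X$ is a free flag, a connecting map sends a class represented in flag degrees $\le i$ to one represented in flag degrees $<i$. So $\chi$ is locally nilpotent for free flags, and hence for their summands.

We compute $\chi$ for $X=D_\p$, where $H(\kappa\otimes X)=\kappa\otimes X$. Write $y_i=\sum_jb_{ij}x_j$ in $A$. Then $\del=\sum_jx_j\del_j$ with $\del_j=\iota_j+\tau\sum_ib_{ij}\epsilon_i$, and
\[
\del_j^2=\tau b_{jj},\qquad\del_l\del_j+\del_j\del_l=\tau(b_{lj}+b_{jl}).
\]
The two connecting maps send the class of $w\in X$ first to that of $\sum_jx_j\otimes\del_jw$, and then to that of
\[
\sum_{j,l}x_le_j\otimes\del_l\del_jw=\sum_{l<j}(x_le_j-x_je_l)\otimes\del_l\del_jw\ +\ z'\otimes\tau w,
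\]
where $z'=\sum_{l<j}(b_{lj}+b_{jl})x_je_l+\sum_jb_{jj}x_je_j$. This differs from $z=\sum_{l,j}b_{lj}x_je_l$ by Koszul relations, so $\lambda(z')=1$. Thus $\chi$ is multiplication by $\tau$, and $\chi^m$ is multiplication by the unit $t\in A$. So $\chi$ is not locally nilpotent.
\end{proof}

\begin{thm}\label{thm:nonexist}
The differential module $D$ of Construction~\ref{const} has no minimal free resolution.
\end{thm}

\begin{proof}
We first show that the cone of multiplication by $t$ on $D$ is isomorphic to a free flag. In the basis $1,\tau,\dots,\tau^{m-1}$ of $T$, write multiplication by $\tau$ as $\nu+t\mu$. Here $\nu$ sends $\tau^l$ to $\tau^{l+1}$ for $l<m-1$ and kills $\tau^{m-1}$, while $\mu$ sends $\tau^{m-1}$ to $1$ and kills the other basis elements. Set $d'=d+\nu\zeta$ and $\zeta'=\mu\zeta$. Then
\[
\del=d'+t\zeta',\qquad (d')^2=(\zeta')^2=d'\zeta'+\zeta'd'=0.
\]
Placing $\tau^l\otimes\bigwedge^i$ in flag degree $i+2(m-1-l)$ makes $(D,d')$ a free flag. The identity
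\[
\begin{pmatrix}1&0\\\zeta'&1\end{pmatrix}
\begin{pmatrix}\del&t\\0&-\del\end{pmatrix}
=
\begin{pmatrix}d'&t\\0&-d'\end{pmatrix}
\begin{pmatrix}1&0\\\zeta'&1\end{pmatrix}
\]
shows that the cones of $t$ on $(D,\del)$ and on $(D,d')$ are isomorphic. The cone of $t$ on a free flag is a free flag, as one sees by raising the flag degrees of the second copy by one.

Suppose $\epsilon\colon M\to D$ is a minimal free resolution. It induces a quasi-isomorphism from the cone of $t$ on $M$ to the cone of $t$ on $D$. Both cones are summands of free flags, so this map is a homotopy equivalence. Both are minimal, since $t\in\m$, so it is bijective modulo $\m$. Hence $\ol\epsilon$ is bijective. The free module $M$ thus has finite rank, and $\epsilon$ is an isomorphism by Nakayama's Lemma. This contradicts Lemma~\ref{lem:notsummand}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:exist}]
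For (c), choose a homogeneous prime $\p\ne\m$ with $R_\p$ not regular, and data as in (i) and (ii). Since $R_0$ is a field, there is an element $u\notin\p$ of positive degree. For any $a>e/2$, take $m=|u|$ and $t=u^{2a-e}$, and apply Theorem~\ref{thm:nonexist}.

For the ``only if'' direction of (a), suppose $R_0$ is not regular at some prime $\p\ne\n$. Apply Construction~\ref{const} over the trivially graded ring $R_0$, with $a=e=0$, $m=1$ and any $t\in\n\setminus\p$. View the result $D$ as a differential $R$-module concentrated in degree $0$, and let $F$ be its free flag resolution from (B). Then $F$ lives in degrees $\ge0$, so $F_0$ is a free flag resolution of $D$ over $R_0$. By Theorem~\ref{thm:nonexist} and Proposition~\ref{prop:criterion}, $F_0/\del F_0$ has no independent generating set. By Lemma~\ref{lem:degreewise}, neither does $F/\del F$. So $D$ has no minimal free resolution over $R$.
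\end{proof}

\subsection{Quadratic algebras and complete intersections}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Write $S=k[x_0,\dots,x_n]$. If $\Proj R$ is smooth, then $R$ has an isolated singularity, and Theorem~\ref{thm:exist}(b) applies.

Suppose $2a\le e$. If $e=2$, use Corollary~\ref{cor:low}. Otherwise $I$ is generated by a regular sequence, and the Shamash construction \cite[\S7]{Eis} gives an $R$-free resolution of $H(D)$ whose generators have homological degree $i+2l$ and internal degree $j+le$. Here $l\ge0$, and $(i,j)$ runs over the finitely many bidegrees of generators of the minimal $S$-free resolution of $H(D)$. Since $j+le-(i+2l)a\ge j-ia$, the flag in (B) vanishes in all sufficiently low degrees. Lemma~\ref{lem:degreewise} and Proposition~\ref{prop:criterion} give a minimal free resolution.

Finally, suppose $2a>e$ and $\Proj R$ is singular. After a change of coordinates, it is singular at the point with ideal $\mathfrak P=(x_1,\dots,x_n)\subseteq S$. Set $\p=\mathfrak P/I$, and consider the map of graded $k[x_0]$-modules
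\[
\psi\colon I/\mathfrak PI\longrightarrow\mathfrak P/\mathfrak P^2.
\]
If $\psi_{\mathfrak P}$ were injective, then $I_{\mathfrak P}$ would be generated by part of a regular system of parameters, and $R_\p$ would be regular. So $\ker\psi$ contains a homogeneous element that is not torsion. It is the class of $x_0^lf$ for some $l\ge0$ and $f\in I_e$. As $\mathfrak P/\mathfrak P^2$ is torsion-free, $f\in\mathfrak P^2$. Write $f=\sum_{i=1}^nx_iy_i$ with $y_i\in\mathfrak P$ of degree $e-1$. Under the isomorphisms
\[
H_1(x_1,\dots,x_n;R)\cong\Tor_1^S(S/\mathfrak P,R)\cong I/\mathfrak PI,
\]
the cycle $(y_1,\dots,y_n)$ corresponds to $f$, so its class is nonzero over $R_\p$. Apply Theorem~\ref{thm:nonexist} with $m=1$ and $t=x_0^{2a-e}$.
\end{proof}

\begin{example}
The coordinate ring of a smooth plane curve has minimal resolutions in every degree. That of a singular plane curve of degree $e$ has them exactly in degrees $a\le e/2$.
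\end{example}

\subsection{The hypotheses on $R_0$}\label{sec:hypotheses}
We close with two trivially graded isolated singularities over which existence fails. Both use the following observation.

Let $A$ be a Cohen--Macaulay local ring with completion $B$. Let $D$ be a free differential $B$-module of finite rank, with homology of finite length, such that the entries of $\del$ lie in a parameter ideal of $B$. Then $H(D)$ is finitely generated over $A$, and \emph{any minimal free resolution $M\to D$ over $A$ satisfies $M\otimes_AB\cong D$.} Indeed, the parameter ideal is $\q B$ for an ideal $\q\subseteq A$ generated by a regular sequence, and $A/\q=B/\q B$. So $M/\q M\to D/\q D$ is a quasi-isomorphism whose target is free over $A/\q$ with zero differential. By (A) it is a homotopy equivalence. Hence $\ol M\to\ol D$ is bijective, and Nakayama's Lemma gives the assertion.

\begin{example}[Excellent but not Henselian]
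Let $B=\mathbb C[[s^2,st,t^2]]$. By a theorem of Srinivas, generalized in \cite[Theorem 1.2]{BN}, this rational double point is the completion of a local UFD $A$ essentially of finite type over $\mathbb C$. Since $A$ is normal of dimension two, it has an isolated singularity. Adapting \cite[Example 1.1]{BE}, let $D=B^{\oplus2}$ with
\[
\del=\begin{pmatrix}s^3t^3&-s^6\\t^6&-s^3t^3\end{pmatrix}.
\]
The entries lie in the parameter ideal $(s^2,t^2)$. Let $W=sB+tB$ be the module of odd power series. Then $\ker\del=\{(s^3w,t^3w):w\in W\}$, and $H(D)\cong W/(s^3B+t^3B)$ has finite length. If $D$ had a minimal free resolution $M$ over $A$, then $\ker\del_M$ would be a reflexive module with completion $W$. It would have rank one, so it would be free because $A$ is a UFD. But $W$ needs two generators.
\end{example}

\begin{example}[Henselian but not excellent]
Let $B=\mathbb C[[t,x]]/(x^2)$. By Lech's theorem \cite{Lech}, a complete local ring of positive depth that contains a field is the completion of a Noetherian local domain. Let $A$ be the Henselization of such a domain for $B$. It is reduced of dimension one, so it has an isolated singularity. Let $D=B$ with $\del=tx$. A minimal free resolution of $D$ over $A$ would have rank one and a nonzero differential, and $A$ has no nonzero element of square zero.
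\end{example}

\end{document}
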